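\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Id}{\mathtt{I}}
\newcommand{\Io}{\mathcal{I}_0}
\newcommand{\spn}[1]{\mathrm{span}(#1)}
\newcommand{\tr}{\mathrm{tr}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\title{A Short Proof of Exact Subspace Segmentation and Outlier Detection\\ by Low-Rank Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose some columns of a data matrix are samples from a union of subspaces and the remaining ones are outliers. Liu, Xu and Yan proved that the convex program known as \emph{Low-Rank Representation} (LRR) recovers the row space of the samples and the positions of the outliers exactly. Their proof solves an auxiliary oracle problem and certifies its solution with a series of projection operators. Can the theorem be proved directly? We show that it can. We take an optimal solution of the dual of LRR, keep its outlier columns, and replace the other columns by an explicit formula. Bessel's inequality shows that the new matrix is feasible, Cauchy--Schwarz shows that it is optimal, and complementary slackness gives the theorem with its original hypotheses and constants. The argument also shows that the solution is unique, and it enlarges the admissible ratio of outliers to samples by a factor of more than four.
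\end{abstract}

\section{Introduction}
We consider a data matrix that splits as
\begin{equation}\label{eq:model}
X=X_0+C_0,
\end{equation}
where $X_0$ has low rank and holds the authentic samples, and $C_0$ holds the outliers in the remaining columns. Only $X$ is observed. The task is to find the row space of $X_0$ and the column support of $C_0$. It arises in \emph{subspace segmentation}: if the samples come from independent subspaces, the orthogonal projector onto the row space of $X_0$ has zero entries between samples of different subspaces (Costeira and Kanade, 1998). For this task Liu et al.\ (2010) proposed \emph{Low-Rank Representation} (LRR),
\begin{equation}\label{eq:lrr}
\min_{Z,C}\ \|Z\|_*+\lambda\|C\|_{2,1},\qquad\textrm{s.t.}\quad X=XZ+C,
\end{equation}
with a parameter $\lambda>0$. Without outliers, and with $C$ set to zero, the unique minimizer is the projector just mentioned (see, e.g., Wei and Lin, 2011). With outliers, exact recovery was established by Liu, Xu and Yan (2012). Their theorem, restated as Theorem~\ref{thm:main}, is our subject. A journal treatment is Liu et al.\ (2016); our comparisons refer to the conference version.

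The obstacle is that the minimizer is not known in advance, because $Z$ is generally non-zero on the outlier columns. Xu et al.\ (2010) met the same obstacle for Outlier Pursuit, where the constraint is $X=Z+C$. They introduced an \emph{oracle problem}, which imposes the desired structure as extra constraints, and built a dual certificate for its solution. Liu, Xu and Yan adapt this method to the dictionary $X$. They extract optimality conditions from the oracle problem, form the tangent space at its solution, correct a first certificate by a Neumann series, and bound the result. Certificates of this primal-dual kind are also used for related programs (e.g., Chen et al., 2011). We know of no earlier proof of Theorem~\ref{thm:main} by another route.

In contrast, we work with the dual of \eqref{eq:lrr} itself. Once the outlier columns of the dual variable are fixed, the best choice of the other columns can be written down, and this choice is already a strict certificate. The proof has no oracle problem, tangent space, subdifferential formula or operator series. Beyond linear algebra, it uses only the existence of Lagrange multipliers.

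Several ingredients are borrowed. Strict dual certificates are a standard tool. The norm bound on the outlier columns of the certificate comes from Xu et al.\ (2010), and the reduction of exact recovery to two inclusions appears there and in Liu, Xu and Yan (2012). McCoy and Tropp (2011) used the multiplier of the unrestricted Outlier Pursuit program to bound the leverage scores of its solution. Our contribution is the column replacement in Lemma~\ref{lem:cert} and its verification.

\section{Preliminaries}
\subsection{Summary of Notations}
We write $[M]_i$ for the $i$-th column of $M$, $\spn{M}$ for its column space, and $\langle M,N\rangle=\tr(M^TN)$. The norms $\|M\|$, $\|M\|_F$ and $\|M\|_*$ are the spectral, Frobenius and nuclear norms, while $\|M\|_{2,1}$ and $\|M\|_{2,\infty}$ are the sum and the maximum of the $\ell_2$ norms of the columns. The identity matrix is $\Id$, with columns $\mathbf{e}_i$.

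The data matrix is $d\times n$. The compact SVDs of $X$ and $X_0$ are $U_X\Sigma_XV_X^T$ and $U_0\Sigma_0V_0^T$, and $r_0\ge1$ is the rank of $X_0$. The set of non-zero columns of $C_0$ is $\Io$, and $\gamma=|\Io|/n$. A matrix is \emph{supported on} $\Io$ if its other columns vanish.

\subsection{Relation Between LRR and Its Dual}
The dual of \eqref{eq:lrr} is
\begin{equation}\label{eq:dual}
\max_{Q\in\mathbb{R}^{d\times n}}\ \langle Q,X\rangle,\qquad\textrm{s.t.}\quad\|X^TQ\|\le1,\quad\|Q\|_{2,\infty}\le\lambda.
\end{equation}
\begin{lem}\label{lem:duality}
Problem \eqref{eq:dual} has an optimal solution, and its optimal value equals that of \eqref{eq:lrr}.
\end{lem}
\begin{proof}
If a real-valued convex function on a Euclidean space has a finite infimum under affine equality constraints, then the Lagrange dual attains its maximum, which equals that infimum (Rockafellar, 1970, Theorem 28.2). Problem \eqref{eq:lrr} is feasible and bounded below, and its Lagrangian is
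\[
\langle Q,X\rangle+\big(\|Z\|_*-\langle X^TQ,Z\rangle\big)+\big(\lambda\|C\|_{2,1}-\langle Q,C\rangle\big).
\]
The norms dual to $\|\cdot\|_*$ and $\|\cdot\|_{2,1}$ are $\|\cdot\|$ and $\|\cdot\|_{2,\infty}$. So the infimum over $(Z,C)$ is $\langle Q,X\rangle$ if $Q$ is feasible for \eqref{eq:dual}, and $-\infty$ otherwise.
\end{proof}

\section{Settings and Results}
\subsection{Problem Settings}
The settings are those of Liu, Xu and Yan (2012). Each data point is either a sample or an outlier, so $[X_0]_i=0$ for $i\in\Io$. The rows of $V_0=X_0^TU_0\Sigma_0^{-1}$ indexed by $\Io$ therefore vanish, and
\begin{equation}\label{eq:split}
MV_0=0\ \textrm{ for every $M$ supported on $\Io$},\qquad X=XV_0V_0^T+C_0.
\end{equation}
There are three further conditions.

\subsubsection{The Row Space Condition}
The row space of the samples is assumed to lie in that of the data:
\begin{equation}\label{eq:row}
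\spn{V_0}\subseteq\spn{V_X}.
\end{equation}

\subsubsection{Relatively Well-Definedness}
\begin{defn}
The dictionary $X$ is \emph{relatively well-defined} (RWD) with parameter $\beta>0$ if $\|\Sigma_X^{-1}V_X^TV_0\|\le1/(\beta\|X\|)$.
\end{defn}
We use \eqref{eq:row} and RWD only through the matrix $A=U_X\Sigma_X^{-1}V_X^TV_0$, for which they give
\begin{equation}\label{eq:A}
X^TA=V_0,\qquad\|A\|\le\frac{1}{\beta\|X\|}.
\end{equation}

\subsubsection{Incoherence}
\begin{defn}
Let $\nu=\max_i\|V_0^T\mathbf{e}_i\|_2$. The matrix $X_0$ is \emph{column-incoherent} with parameter $\mu$ if $\nu^2\le\mu r_0/((1-\gamma)n)$.
\end{defn}

\subsection{The Main Result}
We say that LRR \emph{succeeds} if, for every optimal solution $(Z^*,C^*)$ of \eqref{eq:lrr},
\begin{equation}\label{eq:exact}
\spn{Z^*}=\spn{V_0}\qquad\textrm{and}\qquad\{i:[C^*]_i\ne0\}=\Io.
\end{equation}
The first equality is the same as $U^*(U^*)^T=V_0V_0^T$, where $U^*$ holds the left singular vectors of $Z^*$.

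\begin{thm}[Liu, Xu and Yan, 2012]\label{thm:main}
Let $X=X_0+C_0$ satisfy \eqref{eq:row}, with RWD parameter $\beta$ and incoherence parameter $\mu$. Define $\gamma^*$ and $\lambda$ by
\[
\frac{\gamma^*}{1-\gamma^*}=\frac{324\beta^2}{49(11+4\beta)^2\mu r_0},\qquad\lambda=\frac{3}{7\|X\|\sqrt{\gamma^*n}}.
\]
If $\gamma\le\gamma^*$, then LRR succeeds.
\end{thm}

The same proof gives a little more.

\begin{thm}\label{thm:more}
The conclusion of Theorem~\ref{thm:main} also holds for any $\gamma^*\in(0,1)$ and $\lambda$ with
\[
\frac{\gamma^*}{1-\gamma^*}<\frac{\beta^2}{4(1+\beta)\mu r_0},\qquad\lambda=\frac{1}{\|X\|\sqrt{(2+\beta)\gamma^*n}}.
\]
Under the hypotheses of either theorem, the optimal solution of \eqref{eq:lrr} is unique.
\end{thm}
Since $(11+4\beta)^2=(7+4(1+\beta))^2\ge112(1+\beta)$, this bound on $\gamma^*/(1-\gamma^*)$ is at least $49\cdot112/1296>4.2$ times the one in Theorem~\ref{thm:main}.

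\subsection{Proof Outline}
The proof has two steps.

\medskip\noindent\textbf{Dual Conditions:} LRR succeeds if some dual optimum $\hat Q$ has slack in the right places. Its sample columns must be shorter than $\lambda$, and $\hat Q^TX$ must strictly shorten every vector outside $\spn{V_0}$.

\medskip\noindent\textbf{Dual Certificates:} Take any dual optimum and freeze its outlier columns. There are few of them, so they use only part of the spectral constraint. What remains is a positive definite quadratic form $S$. We maximize the objective over the sample columns under this remaining constraint, ignoring the bound $\lambda$. In a basis of $\spn{V_0}$ that diagonalizes $S$, a maximizer is explicit, and incoherence makes its columns shorter than $\lambda$ anyway.

\section{Proofs}
\subsection{Dual Conditions}
\begin{lem}\label{lem:cond}
Assume \eqref{eq:row}. LRR succeeds if \eqref{eq:dual} has an optimal solution $\hat Q$ such that
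\begin{itemize}
\item[(a)] $\|[\hat Q]_i\|_2<\lambda$ for all $i\notin\Io$;
\item[(b)] $\|\hat Q^TXx\|_2<\|x\|_2$ for all $x\notin\spn{V_0}$.
\end{itemize}
\end{lem}
\begin{proof}
Let $(Z,C)$ be optimal for \eqref{eq:lrr}, with compact SVD $Z=\sum_k\sigma_ku_kw_k^T$. By Lemma~\ref{lem:duality},
\[
\sum_k\sigma_k+\sum_i\lambda\|[C]_i\|_2=\langle\hat Q,XZ+C\rangle=\sum_k\sigma_k\langle\hat Q^TXu_k,w_k\rangle+\sum_i\langle[\hat Q]_i,[C]_i\rangle.
\]
As $\hat Q$ is feasible, each term on the right is at most the matching term on the left, so they are equal term by term. Hence $\hat Q^TXu_k=w_k$, and (b) gives $\spn{Z}\subseteq\spn{V_0}$. Likewise, (a) shows that $C$ is supported on $\Io$.

For the reverse inclusions, \eqref{eq:A} gives
\[
Z=V_0V_0^TZ=V_0A^TXZ=V_0A^T(X-C)=V_0V_0^T-V_0A^TC.
\]
By \eqref{eq:split}, $ZV_0=V_0$, so $\spn{Z}=\spn{V_0}$. If $[C]_i=0$ for some $i\in\Io$, the same identity gives $[Z]_i=0$. Then $[C_0]_i=[X]_i=X[Z]_i+[C]_i=0$, contrary to $i\in\Io$.
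\end{proof}

\subsection{Dual Certificates}
\begin{lem}\label{lem:cert}
Assume \eqref{eq:row} and RWD, and suppose that some $\eta<1$ satisfies
\begin{equation}\label{eq:eta}
\lambda\|X\|\sqrt{\gamma n}\le\eta\qquad\textrm{and}\qquad(\beta^{-1}+\eta^2)\,\nu<\lambda\|X\|\sqrt{1-\eta^2}.
\end{equation}
Then \eqref{eq:dual} has an optimal solution $\hat Q$ with properties (a) and (b).
\end{lem}
\begin{proof}
Let $Q$ be optimal for \eqref{eq:dual}. Let $H$ agree with $Q$ on the columns in $\Io$ and vanish elsewhere, and put
\[
B=X^TH,\qquad S=\Id-BB^T.
\]
Since $\|H\|\le\|H\|_F\le\lambda\sqrt{\gamma n}\le\eta/\|X\|$, we have $\|B\|\le\eta$ and $S\succeq(1-\eta^2)\Id$.

Multiplying $V_0$ and $A$ on the right by the same orthogonal matrix preserves \eqref{eq:split}, \eqref{eq:A}, $\spn{V_0}$ and $\nu$. So we may assume that $V_0=[v_1,\dots,v_{r_0}]$ satisfies
\[
V_0^TSV_0=D^2,\qquad D=\mathrm{diag}(s_1,\dots,s_{r_0}),\qquad s_j\ge\sqrt{1-\eta^2}.
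\]
Define
\begin{equation}\label{eq:Qhat}
\hat Q=H+(A-HB^TV_0)D^{-1}V_0^T,\qquad\textrm{so that}\qquad X^T\hat Q=B+SV_0D^{-1}V_0^T.
\end{equation}
In both sums, the first term is supported on $\Io$ and the second vanishes on $\Io$.

\smallskip\noindent\emph{Column norms.} For $i\in\Io$ we have $[\hat Q]_i=[Q]_i$, of norm at most $\lambda$. For $i\notin\Io$,
\[
\|[\hat Q]_i\|_2\le\big(\|A\|+\|H\|\|B\|\big)\|D^{-1}\|\,\nu\le\frac{(\beta^{-1}+\eta^2)\,\nu}{\|X\|\sqrt{1-\eta^2}}<\lambda.
\]
This proves (a) and $\|\hat Q\|_{2,\infty}\le\lambda$.

\smallskip\noindent\emph{Spectral norm.} For the inner product $x^TSy$, the vectors $v_j/s_j$ form an orthonormal basis of $\spn{V_0}$. By \eqref{eq:Qhat} and Bessel's inequality,
\[
\|\hat Q^TXx\|_2^2=\|B^Tx\|_2^2+\sum_j\Big(\frac{v_j^TSx}{s_j}\Big)^2\le\|B^Tx\|_2^2+x^TSx=\|x\|_2^2,
\]
with equality only for $x\in\spn{V_0}$. This proves (b) and $\|X^T\hat Q\|\le1$. Thus $\hat Q$ is feasible.

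\smallskip\noindent\emph{Objective value.} Let $Y=X^T(Q-H)$. The matrices $Y$ and $B$ have disjoint column supports and $\|Y+B\|\le1$, so
\[
\|Y^Tv_j\|_2^2\le1-\|B^Tv_j\|_2^2=s_j^2.
\]
Also $BV_0=0$, so $V_0^TX^TQV_0=V_0^TYV_0$ and $V_0^TX^T\hat QV_0=D$. Using $X=XV_0V_0^T+C_0$ and Cauchy--Schwarz,
\[
\langle Q,X\rangle=\sum_jv_j^TYv_j+\langle H,C_0\rangle\le\sum_js_j+\langle H,C_0\rangle=\langle\hat Q,X\rangle.
\]
Hence $\hat Q$ is optimal.
\end{proof}

\subsection{Proofs of the Theorems}
By Lemmas~\ref{lem:cond} and~\ref{lem:cert}, LRR succeeds whenever \eqref{eq:eta} holds for some $\eta<1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eta=3/7$. The first part of \eqref{eq:eta} is $\gamma\le\gamma^*$. For the second, incoherence and the definitions of $\gamma^*$ and $\lambda$ give
\[
\nu\le\sqrt{\frac{\mu r_0}{(1-\gamma^*)n}}=\frac{6\beta}{11+4\beta}\,\lambda\|X\|,
\qquad\textrm{and}\qquad
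\Big(\frac1\beta+\frac9{49}\Big)\frac{6\beta}{11+4\beta}\le\frac6{11}<\frac{\sqrt{40}}7=\sqrt{1-\eta^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:more}]
Take $\eta=(2+\beta)^{-1/2}$. The first part of \eqref{eq:eta} is again $\gamma\le\gamma^*$, and
\[
(\beta^{-1}+\eta^2)\,\nu<\frac{2(1+\beta)}{\beta(2+\beta)}\cdot\frac{\beta}{2\sqrt{(1+\beta)\gamma^*n}}=\lambda\|X\|\sqrt{1-\eta^2}.
\]
For uniqueness, fix $V_0$, $D$ and $\hat Q$ as in \eqref{eq:Qhat}, and let $(Z,C)$ be any optimal solution. The proof of Lemma~\ref{lem:cond} gave $w_k=\hat Q^TXu_k$ with $u_k\in\spn{V_0}$. Thus $Z=(\sum_k\sigma_ku_ku_k^T)X^T\hat Q=V_0NV_0^TX^T\hat Q$ for some $r_0\times r_0$ matrix $N$. From $ZV_0=V_0$ and $V_0^TX^T\hat QV_0=D$ we get $ND=\Id$. So $Z$ is determined, and with it $C=X-XZ$.
\end{proof}

\begin{rmk}
The last proof shows that $Z^*=V_0D^{-1}\bar V^T$, where $\bar V^T=V_0^TB+DV_0^T$ has orthonormal rows. This explains the series in the certificate of Liu, Xu and Yan. It sums the powers of the projection onto the outlier coordinates, compressed to $\spn{\bar V}$. In the basis $\bar V$ that compression is $V_0^TBB^TV_0=\Id-D^2$, so the series is $D^{-2}$. The two certificates are thus closely related. Starting from a dual optimum lets us write the certificate and check it without first finding a primal solution.
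\end{rmk}

\section{Conclusion}
We have reproved the exact recovery theorem for LRR by replacing the sample columns of a dual optimum. The outliers enter the construction only through the form $S=\Id-BB^T$, and one diagonalization reduces the verification to the inequalities of Bessel and Cauchy--Schwarz. Uniqueness and a larger threshold follow from the same formula. We do not know whether the threshold of Theorem~\ref{thm:more} is the best possible, and it would be useful to have an equally short argument for noisy samples.

\section*{References}
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Yudong Chen, Huan Xu, Constantine Caramanis and Sujay Sanghavi (2011). Matrix completion with column manipulation: Near-optimal sample-robustness-rank tradeoffs. arXiv:1102.2254.

Jo\~ao Paulo Costeira and Takeo Kanade (1998). A multibody factorization method for independently moving objects. \emph{International Journal of Computer Vision}, {\bf 29}(3): 159--179.

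Guangcan Liu, Zhouchen Lin and Yong Yu (2010). Robust subspace segmentation by low-rank representation. In \emph{International Conference on Machine Learning}, 663--670.

Guangcan Liu, Huan Xu and Shuicheng Yan (2012). Exact subspace segmentation and outlier detection by low-rank representation. In \emph{International Conference on Artificial Intelligence and Statistics}. arXiv:1109.1646.

Guangcan Liu, Huan Xu, Jinhui Tang, Qingshan Liu and Shuicheng Yan (2016). A deterministic analysis for LRR. \emph{IEEE Transactions on Pattern Analysis and Machine Intelligence}, {\bf 38}(3): 417--430.

Michael McCoy and Joel A. Tropp (2011). Two proposals for robust PCA using semidefinite programming. \emph{Electronic Journal of Statistics}, {\bf 5}: 1123--1160.

R. Tyrrell Rockafellar (1970). \emph{Convex Analysis}. Princeton University Press.

Siming Wei and Zhouchen Lin (2011). Analysis and improvement of low rank representation for subspace segmentation. arXiv:1107.1561.

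Huan Xu, Constantine Caramanis and Sujay Sanghavi (2010). Robust PCA via outlier pursuit. In \emph{Advances in Neural Information Processing Systems}. Full version: arXiv:1010.4237.

\end{document}
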